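\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Two-Point Codes for the Generalized GK Curve via Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barelli, Beelen, Datta, Neiger and Rosenkilde that determines a two-point Weierstrass semigroup on every generalized Giulietti--Korchm\'aros (GK) curve. The proof writes one differential in two ways and applies the residue theorem. It uses neither the genus of the curve, nor its one-point semigroups, nor its rings of regular functions. We also shorten their comparison of the order bound with a bound of Matthews, correcting a hypothesis in its statement, and we verify their four record codes by hand.
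\end{abstract}

\maketitle

\section{Introduction}

The minimum distance of an algebraic geometry (AG) code often exceeds the Goppa bound. Two ways to detect this are a theorem of Matthews \cite[Thm.\,2.1]{M} and the order bound of Beelen \cite{B}. For a code whose divisor is supported at two points, both can be read off from a map $\tau\colon\Z\to\Z$ introduced in \cite{BT}, which encodes the two-point Weierstrass semigroup. Given the pole order of a function at the first point, this map returns the least possible pole order at the second.

The generalized GK curves \cite{GK,GGS} are maximal, and so they give long codes. Two-point codes on the original GK curve were studied in \cite{CT} with Matthews' theorem. Barelli, Beelen, Datta, Neiger and Rosenkilde \cite{BBDNR} treated the whole family with the order bound. Their central result \cite[Thm.\,3.5 and Cor.\,3.6]{BBDNR} says that the minimum defining $\tau$ is always attained by a monomial in the coordinate functions $x,y,z$. This gives a formula for $\tau$, from which all their numerical bounds are computed. In this article we reprove that result in full, as Theorem~\ref{thm:main}. The idea is that if a function $f$ did better than the monomial $h$, then $(f/h)\,dx/x$ would have exactly one pole, a simple one. Sections~\ref{sec:codes} and~\ref{sec:results} treat the comparison with Matthews' theorem and the record codes. They are not needed for the main theorem.

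In all approaches the monomials are easy to find, and the work lies in showing that they are optimal. The proof in \cite{BBDNR} imports from \cite{GOS} the ring of functions regular away from infinity (see also \cite{D}), and then compares terms in a monomial expansion. Hu and Yang \cite{HY} find bases of Riemann--Roch spaces by counting lattice points and comparing with the genus. Landi and Vicino \cite{LV} work on a related curve, by a method that also applies here: they sum the candidate values over a period and compare with the genus through an identity of \cite{BT}. One can also specialize results on Kummer extensions \cite{CMT,ZZ}; the treatment in \cite{ZZ} rests on the ramification data and on Maharaj's decomposition of Riemann--Roch spaces \cite{Mah}. The proof below requires no count and no description of any space of functions. The results that \cite{BBDNR} takes from \cite{GOS} as input become Corollary~\ref{cor:rings}.

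Certifying gaps by differentials is a classical idea, used on the GK curve in \cite{BM}. Closest to our argument is the use of the discrepancies of \cite{DP} on related curves in \cite{TT,MT}, where one computes with a canonical divisor $(2g-2)P_\infty$, with $g$ the genus. What we add is the observation that, after normalizing by $dx/x$, the order of the differential at both points is evident. No genus or canonical divisor then has to be found.

\section{Preliminaries}

In this section $F$ is any function field of genus $g$ with finite constant field $K$. We use the notation of \cite{S}. By the \emph{pole order} of $f\ne0$ at a place $Q$ we mean $-v_Q(f)$, whatever its sign.

\begin{definition}[\cite{BT}]
Let $Q_1\neq Q_2$ be rational places, and let $R(Q_1,Q_2)$ be the ring of functions with no pole outside $\{Q_1,Q_2\}$. Put
\begin{align*}
H(Q_1,Q_2)&:=\{(-v_{Q_1}(f),-v_{Q_2}(f))\mid 0\ne f\in R(Q_1,Q_2)\},\\
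\tau_{Q_1,Q_2}(i)&:=\min\{j\mid (i,j)\in H(Q_1,Q_2)\}\qquad(i\in\Z).
\end{align*}
\end{definition}

We need three textbook facts on differentials \cite[Ch.\,4]{S}. The first two are seen by differentiating a local expansion, and the third follows from the residue theorem.
\begin{enumerate}
\item[(D1)] If $u\in F$ has no pole at a place, then neither has $du$.
\item[(D2)] If $Q$ is rational and $v_Q(u)$ is prime to the characteristic, then $du/u$ has a simple pole at $Q$.
\item[(D3)] A simple pole at a rational place cannot be the only pole of a differential.
\end{enumerate}

The rest of this section is used only in Sections~\ref{sec:codes} and~\ref{sec:results}. A rational place $Q$ is a \emph{base point} of a divisor $A$ if $L(A)=L(A-Q)$. By Riemann--Roch, divisors of degree at least $2g$ have no base points.

\begin{lemma}\label{lem:base}
Write $\tau=\tau_{Q_1,Q_2}$, and let $a,a',b\in\Z$.
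\begin{enumerate}
\item $Q_1$ is a base point of $aQ_1+bQ_2$ if and only if $b<\tau(a)$. In particular, $\tau(a)\le 2g-a$.
\item If $a'<a$, then $Q_2$ is a base point of $a'Q_1+\tau(a)Q_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence in (1) restates the definition of $\tau$. For (2), take $f\in R(Q_1,Q_2)$ with pole orders $(a,\tau(a))$. Suppose that some $u\in L(a'Q_1+\tau(a)Q_2)$ had pole order $\tau(a)$ at $Q_2$. Subtracting a suitable scalar multiple of $u$ from $f$ would lower the pole order at $Q_2$ and keep the one at $Q_1$, contradicting the minimality of $\tau(a)$.
\end{proof}

Let $D$ be a sum of distinct rational places. For a divisor $G$ disjoint from $D$, the code $C_L(D,G)$ is obtained by evaluating $L(G)$ at these places. We write $d(G)$ for the minimum distance of $C_L(D,G)^\perp$, with $d(G)=\infty$ for the zero code. The Goppa bound reads $d(G)\ge\deg(G)-2g+2$.

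\begin{definition}
Let $Q$ be a rational place and $F_1,F_2$ divisors. For $s\in\Z$ consider the two divisors
\[F_1+(s+1)Q\qquad\text{and}\qquad F_2-sQ.\]
Let $\nu(Q;F_1,F_2)$ be the number of $s$ for which $Q$ is a base point of neither, and $\mu(Q;F_1,F_2)$ the number of $s$ for which it is a base point of both.
\end{definition}

This is the number $\nu$ of \cite{B,BBDNR}: the integer $s$ corresponds to their pair of non-gaps $(v_Q(F_1)+s+1,\,v_Q(F_2)-s)$. The order bound is obtained by iterating the following inequality.

\begin{proposition}[{\cite[Prop.\,4]{B}}]\label{prop:order}
If $Q,F_1,F_2$ are disjoint from $D$ and $G=F_1+F_2$, then
\[d(G)\ge\min\{\nu(Q;F_1,F_2),\,d(G+Q)\}.\]
\end{proposition}

The next lemma is a form of an identity of Duursma and Park \cite[Sec.\,5]{DP}. It replaces the Laurent series computation in \cite[Lem.\,2.5]{BBDNR}.

\begin{lemma}\label{lem:count}
If $G=F_1+F_2$, then $\nu(Q;F_1,F_2)=\deg(G)-2g+2+\mu(Q;F_1,F_2)$.
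\end{lemma}
\begin{proof}
Take $T$ large. For $|s|>T$, one of the two divisors has negative degree and the other has degree at least $2g$, so $s$ counts for neither $\nu$ nor $\mu$. Among the remaining $2T+1$ values of $s$, the place $Q$ fails to be a base point of the first divisor $\dim L(F_1+(T+1)Q)$ times, and of the second $\dim L(F_2+TQ)$ times. By inclusion--exclusion and Riemann--Roch,
\[\nu-\mu=(\deg F_1+T+2-g)+(\deg F_2+T+1-g)-(2T+1)=\deg(G)-2g+2.\qedhere\]
\end{proof}

\section{The generalized Giulietti--Korchm\'aros function field}

Fix a prime power $q$ and an odd integer $e\ge1$, and put
\[K:=\F_{q^{2e}},\qquad N:=q^e+1,\qquad M:=N/(q+1).\]
The generalized GK function field is $F=K(x,y,z)$, where
\begin{equation}\label{eq:curve}
y^{q+1}=x^q+x\qquad\text{and}\qquad z^M=y^{q^2}-y.
\end{equation}
The orders of the coordinate functions are well known. We derive them so that nothing about $F$ is assumed beyond its equations.

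\begin{lemma}\label{lem:val}
The function $x$ has a single zero $Q_0$ and a single pole $Q_\infty$, both rational. The functions $y$ and $z$ have no pole outside $Q_\infty$. The functions $x,y,z$ vanish to orders $N,M,1$ at $Q_0$, and have pole orders $N,qM,q^3$ at $Q_\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:curve}, $y$ and $z$ are integral over $K[x]$, so they have poles only where $x$ does, and $[F:K(x)]\le N$. Taking valuations in \eqref{eq:curve} gives
\begin{align*}
(q+1)v(y)&=v(x), & Mv(z)&=v(y) &&\text{at a zero of }x,\\
(q+1)v(y)&=q\,v(x), & Mv(z)&=q^2v(y) &&\text{at a pole of }x.
\end{align*}
Thus $Nv(z)$ equals $v(x)$ or $q^3v(x)$, and in both cases $N$ divides $v(x)$. The zero divisor and the pole divisor of $x$ have degree $[F:K(x)]\le N$, so each is $N$ times a rational place. The displayed relations give the other orders.
\end{proof}

We now prove the main theorem, which is \cite[Thm.\,3.5 and Cor.\,3.6]{BBDNR}. Write $R:=R(Q_0,Q_\infty)$ and $\tau_{0,\infty}:=\tau_{Q_0,Q_\infty}$.

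\begin{theorem}\label{thm:main}
Given $i\in\Z$, let $k,\ell,m$ be the integers with $-i=kN+\ell M+m$, $0\le\ell\le q$ and $0\le m\le M-1$. Then
\[\tau_{0,\infty}(i)=kN+\ell qM+mq^3,\]
and the minimum defining $\tau_{0,\infty}(i)$ is attained by $h_i:=x^ky^\ell z^m$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:val}, $h_i$ lies in $R$ and has pole orders $i$ at $Q_0$ and $kN+\ell qM+mq^3$ at $Q_\infty$. Suppose that some $f\in R$ has the same pole order at $Q_0$ and a smaller one at $Q_\infty$. Then $f/h_i$ is a unit at $Q_0$ and vanishes at $Q_\infty$.

Differentiating \eqref{eq:curve} gives $dx=y^q\,dy$ and $dy=-Mz^{M-1}dz$. Hence
\[
\frac{f}{h_i}\cdot\frac{dx}{x}\;=\;-M\,f\,x^{-k-1}\,y^{\,q-\ell}\,z^{\,M-1-m}\,dz.
\]
By (D2), the left side has a simple pole at $Q_0$ and no pole at $Q_\infty$. The exponents of $y$ and $z$ on the right are nonnegative, so by (D1) the right side has no pole at any other place. This contradicts (D3).
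\end{proof}

\begin{remark}
The only property of $M$ used above is that it is prime to $q$. The theorem therefore holds for \eqref{eq:curve} with any such $M\geq 1$ and $N=(q+1)M$, whether or not the curve is maximal.
\end{remark}

The results on which the proof in \cite{BBDNR} is built now follow from the theorem.

\begin{corollary}\label{cor:rings}
For $a,b\in\Z$, the $h_i$ with $i\le a$ and $\tau_{0,\infty}(i)\le b$ form a basis of $L(aQ_0+bQ_\infty)$. Consequently $R=K[x,x^{-1},y,z]$, the functions with no pole outside $Q_\infty$ form the ring $K[x,y,z]$, and the Weierstrass semigroup of $Q_\infty$ is $\langle N,qM,q^3\rangle$.
\end{corollary}
\begin{proof}
These $h_i$ lie in the space, and they are independent because their orders at $Q_0$ differ. Let $f\neq0$ be in the space, with pole order $i$ at $Q_0$. Then $-b\le i\le a$ and $\tau_{0,\infty}(i)\le b$. Subtracting a suitable scalar multiple of $h_i$ gives $0$ or lowers $i$, so by induction the $h_i$ span. Letting $a$ and $b$ grow gives $R$.

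For $a=0$, the condition $i\le0$ means $k\ge0$, which gives the second ring. Finally, the number $kN+\ell qM+mq^3$ determines $m$ modulo $M$, then $\ell$ modulo $q+1$, and then $k$. So the $h_i$ have distinct pole orders at $Q_\infty$, and a nonzero linear combination of them has the pole order of one of its terms. This gives the semigroup.
\end{proof}

\section{Two-point AG codes}\label{sec:codes}

The bounds of \cite{BBDNR} cover those of \cite{CT} because the order bound implies Matthews' theorem \cite[Thm.\,4.1]{BBDNR}. We prove this implication for any function field, with $Q_1\neq Q_2$ rational places outside $D$ and $\tau=\tau_{Q_1,Q_2}$. The splitting of $G$ and the two values of $s$ below are those of \cite{BBDNR}.

\begin{theorem}\label{thm:matthews}
Let $a_1,a_2,b_1,b_2\ge0$ be integers with $\tau(a_1)>a_2$. Put
\[F_1:=(a_1-1)Q_1+a_2Q_2,\qquad F_2:=b_1Q_1+(b_2-1)Q_2,\qquad G:=F_1+F_2.\]
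\begin{enumerate}
\item If $\tau(b_1)\ge b_2$, then $\nu(Q_1;F_1,F_2)\ge\deg(G)-2g+3$.
\item Suppose that $\tau(b_1)<b_2$, that $b_2\ge1$, and that Matthews' condition holds:
\begin{equation}\label{eq:gaps}
(b_1,b_2-1-t)\notin H(Q_1,Q_2)\quad\text{for }0\le t\le\min\{b_2-1,\,2g-1-a_1-a_2\}.
\end{equation}
Then $\nu(Q_2;F_1,F_2)\ge\deg(G)-2g+3$.
\end{enumerate}
In both cases $d(G)\ge\deg(G)-2g+3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:count}, it suffices in each case to find one integer $s$ counted by $\mu$. The last assertion then follows from Proposition~\ref{prop:order} and the Goppa bound for $G+Q_1$ or $G+Q_2$. In case (1), $s=0$ works by Lemma~\ref{lem:base}(1).

In case (2), take $s=\tau(a_1)-a_2-1$. By Lemma~\ref{lem:base} we have $0\le s\le 2g-1-a_1-a_2$, and $Q_2$ is a base point of $F_1+(s+1)Q_2$. Let $j$ be the largest pole order at $Q_2$ occurring in $L(F_2)$. Since $1\in L(F_2)$, we have $0\le j\le b_2-1$. As $\tau(b_1)<b_2$, the space $L(F_2)$ contains a function with pole order $b_1$ at $Q_1$, as well as one with pole order $j$ at $Q_2$. One of these two functions or their sum has both properties, so $(b_1,j)\in H(Q_1,Q_2)$. Now \eqref{eq:gaps} forces $b_2-1-j>s$. Hence no function in $L(F_2)$ has pole order $b_2-1-s$ at $Q_2$, and $Q_2$ is a base point of $F_2-sQ_2$.
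\end{proof}

\begin{remark}
In \cite{BBDNR}, condition \eqref{eq:gaps} appears just before Theorem~4.1 and is invoked in its proof. Part (2) of the printed statement, however, assumes only $\tau(b_1)<b_2-1-\min\{b_2-1,2g-a_1-a_2\}$. This is not enough: neither \eqref{eq:gaps} nor $b_2\ge1$ can be omitted.

To see this, take the elliptic curve $x^2+x=y^3$ over $\F_4=\{0,1,\alpha,\alpha^2\}$. Let $Q_1$ be the pole of $x$, let $Q_2$ be its zero, and let $D$ be the sum of the other rational places. Choose $(a_1,a_2)=(1,0)$. We have $\tau(1)>0$, while $x$ and $y^2$ show that $\tau(3)<0$ and $\tau(4)<0$. So the printed inequality holds for $(b_1,b_2)=(3,1)$, and also for $(4,0)$, where \eqref{eq:gaps} is vacuous. In both cases it would give $d(G)\ge4$. In the first case $L(G)=\langle1,x,y\rangle$, and the dual code has a word with nonzero entries $1,\alpha,\alpha^2$ at the points $(\alpha,1),(\alpha,\alpha),(\alpha,\alpha^2)$. In the second case $L(G)=\langle x,y,y^2\rangle$, and it has a word with nonzero entries $1,1,1$ at $(1,0),(\alpha,1),(\alpha^2,1)$. Both words have weight $3$.
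\end{remark}

\section{Computation of the order bound and results}\label{sec:results}

Table~1 of \cite{BBDNR} was computed from the formula of Theorem~\ref{thm:main} by dynamic programming. We do not repeat that search, but the entries reported there as records can be checked directly. Let $q=2$ and $e=3$. The curve has genus $10$ and $225$ rational places over $\F_{64}$ \cite{GK}. Let $D$ be the sum of the $223$ rational places other than $Q_0$ and $Q_\infty$. Theorem~\ref{thm:main} reads $\tau_{0,\infty}(-9k-3\ell-m)=9k+6\ell+8m$ for $0\le\ell,m\le2$. We need six values:
\[
\begin{array}{c|cccccc}
i&1&4&10&13&19&25\\ \hline
\tau_{0,\infty}(i)&19&13&10&4&1&-11
\end{array}
\]

\begin{proposition}
For $0\le b\le9$, the code $C_L(D,28Q_0+bQ_\infty)^\perp$ has parameters $[223,\,204-b,\,\ge b+11]$. The code $C_L(D,22Q_0+7Q_\infty)^\perp$ has parameters $[223,\,203,\,\ge13]$.
\end{proposition}
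\begin{proof}
For $18<\deg(G)<223$, the dimension of $C_L(D,G)^\perp$ is $232-\deg(G)$ by Riemann--Roch. In each row of the following table, Lemma~\ref{lem:base} and the six values above show that $Q$ is a base point of both $(s+1)Q$ and $G-sQ$.
\[
\begin{array}{c|c|c|c}
G&Q&(s+1)Q&G-sQ\\ \hline
28Q_0+bQ_\infty&Q_0&19Q_0&10Q_0+bQ_\infty\\
23Q_0+7Q_\infty&Q_\infty&19Q_\infty&23Q_0-11Q_\infty\\
22Q_0+7Q_\infty&Q_0&19Q_0&4Q_0+7Q_\infty\\
22Q_0+7Q_\infty&Q_0&13Q_0&10Q_0+7Q_\infty
\end{array}
\]
By Lemma~\ref{lem:count}, $\nu(Q;0,G)$ is at least $b+11$, $13$ and $13$ for the three divisors $G$ respectively. Proposition~\ref{prop:order} and the Goppa bound for $G+Q$ give $d(28Q_0+bQ_\infty)\ge b+11$ and $d(23Q_0+7Q_\infty)\ge13$. One more application of Proposition~\ref{prop:order} gives $d(22Q_0+7Q_\infty)\ge13$.
\end{proof}

The code of dimension $203$ and the codes with $b=4,7,8$ are the four improvements on the MinT tables found in \cite{BBDNR}. The values $b=5,6$ give the two improvements found earlier in \cite{CT}.

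\end{document}
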